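# The systolic growth and the residual girth of a nilpotent group are rational powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the systolic growth of a finitely generated nilpotent group, its residual girth, and the systolic growth of its real Mal'cev completion are each equivalent to a power $r^\beta$ with $\beta$ rational. The three exponents depend only on the complex Lie algebra, and only finitely many values occur in each dimension. We also show that a nilpotent Lie group can have smaller systolic growth than all of its lattices, and that uniform and ordinary systolic growth can differ. This answers questions of Cornulier and of Bou-Rabee and Studenmund.

## 1. Introduction

Let $H$ be a finitely generated nilpotent group, or a simply connected nilpotent Lie group that has a lattice. Fix a word length. The *systole* of a subgroup is the least length of a nontrivial element.

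Gromov's *systolic growth* $\sigma_H(r)$ is the infimum of the covolumes of lattices of systole at least $r$ [Gro]. For discrete $H$, covolume means index. Requiring all conjugates to have systole at least $r$ gives the *uniform systolic growth* $\sigma^u_H$. For a discrete group $\Gamma$, allowing only normal subgroups gives the *residual girth* $\sigma^\lhd_\Gamma$, also called the full residual finiteness growth [BM, BS].

We write $f\preceq g$ if $f(r)\le Cg(Cr)$ for some $C$ and all large $r$, and $f\simeq g$ if $f\preceq g\preceq f$.

### Previous results

Let $\Gamma$ be a lattice in a simply connected nilpotent Lie group $G$ of dimension $d$, class $c$ and growth degree $D$.

- Cornulier [C1] proved that each of $\sigma_G,\sigma_\Gamma$ is $\simeq r^D$ exactly when $G$ is Carnot. In [C2] he gave general upper bounds and computed several non-Carnot families. One of his examples has exponent $D+3/2$.
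- The recent preprint [F] determines the systolic growth of filiform Lie groups and obtains a sharp upper bound in fixed dimension. I have seen only excerpts of [F], and nothing below depends on it.
- Bou-Rabee and Studenmund [BS] proved $\sigma^\lhd_\Gamma\simeq r^{cd}$ when $\gamma_c(\Gamma)$ has finite index in the centre. In general they gave an upper bound by "terraced filtrations" and asked whether it is optimal.

Cornulier posed the following problems [C2, Questions 1.8–1.10].

1. Does $\log\sigma_H(r)/\log r$ converge? He conjectured that it does. Is the limit rational? Is $\sigma_H$ equivalent to a power of $r$?
2. Can infinitely many inequivalent systolic growths lie below one polynomial?
3. Do $\sigma_G\simeq\sigma_\Gamma$, $\sigma_G\simeq\sigma_G^u$ and $\sigma_G^u\simeq\sigma^u_{\Gamma,G}$ always hold?

Here $\sigma^u_{\Gamma,G}$ uses subgroups of $\Gamma$ and conjugation by $G$. It is equivalent to $\sigma^u_\Gamma$ because $\Gamma$ is cocompact. Problem 1 is posed for locally compact groups of polynomial growth, with the two classes above named as the intended cases. We treat those two classes.

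### New results

**Theorem A.** Let $\Gamma$ be an infinite finitely generated nilpotent group with rational Lie algebra $\mathfrak g$ and real Mal'cev completion $G$. There are rational numbers $\beta_{\rm Lie},\beta_{\rm sub},\beta_{\rm id}$, depending only on $\mathfrak g_{\mathbb C}$, such that
$$\sigma_G\simeq r^{\beta_{\rm Lie}},\qquad \sigma_\Gamma\simeq r^{\beta_{\rm sub}},\qquad \sigma^\lhd_\Gamma\simeq r^{\beta_{\rm id}}.$$
They are given by formula (3) below. In each dimension only finitely many values occur.

So all parts of Problem 1 have a positive answer. Each exponent is at least $d$, so Problem 2 has a negative answer.

All lattices of $G$ therefore have the same systolic growth and the same residual girth. Both functions are also profinite invariants of nilpotent groups. Indeed, the profinite completion determines $\mathfrak g\otimes\mathbb Q_p$, and hence $\mathfrak g_{\mathbb C}$.

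**Theorem B.**

1. There is a 10-dimensional $G$, admitting lattices, with $\sigma_G\preceq\sigma^u_G\preceq r^{45/2}$ and $\sigma^u_{\Gamma,G}\succeq\sigma_\Gamma\succeq r^{23}$ for every lattice $\Gamma$.
2. There is an 8-dimensional $G$, admitting lattices, with $\sigma_G\preceq\sigma_\Gamma\preceq r^{47/3}$ and $\sigma^u_{\Gamma,G}\succeq\sigma^u_G\succeq r^{16}$ for every lattice $\Gamma$.
3. There is a $\Gamma$ of Hirsch length 9 with $\sigma^\lhd_\Gamma\preceq r^{24}$ for which no terraced filtration gives a bound better than $r^{26}$.

Thus all three equivalences in Problem 3 can fail, and the terraced bound is not optimal.

### Method and credit

The starting point is the method of Deré, Matthys and Vandeputte [DMV] for the residual finiteness growth, where a single element must survive in a finite quotient. They pass to Lie rings and replace the prime $p$ by a formal variable $t$ using the Ax–Kochen principle. They then descend a canonical complex ideal to $\mathbb Q$.

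We apply this plan to a whole ball. Their ideal becomes a canonical weighted flag, selected as in Kempf's theory [K]. Lower bounds from flags appear in the examples of [C2].

The matching upper bound needs further ingredients: the slope formalism of [Gra, FW], the topological Tverberg theorem, and an elementary $p$-adic form of non-divergence in the spirit of [KM]. Topological arguments were used to find well-shaped lattices in diagonal orbits in [McM, SW].

## 2. Lie rings and the formula for the exponent

Let $\mathfrak g^i$ be the lower central series of $\mathfrak g$. Choose a basis $e_1,\dots,e_d$ with integer structure constants, and weights $w_j$, such that $\mathfrak g^i=\langle e_j:w_j\ge i\rangle$. Put
$$L=\bigoplus_j\mathbb Ze_j,\qquad \Big\|\sum v_je_j\Big\|_r^2=\sum r^{-2w_j}v_j^2,\qquad B_r=\{v\in\mathfrak g_{\mathbb R}:\|v\|_r<1\}.$$
Write $\|\cdot\|=\|\cdot\|_1$. Norms and matrices are extended to exterior powers. For a subspace $W$ put
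$$w(W)=\sum_{i\ge1}\dim(W\cap\mathfrak g^i),$$
so that $w(\mathfrak g)=D$.

Let $\omega_W$ be a Plücker vector of $W$, chosen integral and primitive if $W$ is rational. Taking a basis of $W$ adapted to the $W\cap\mathfrak g^i$ shows that $w(W)$ is the least weight of a nonzero coordinate of $\omega_W$. So for rational $W$ and $r\ge1$,
$$\max\big(r^{-w(W)},\ r^{-D}\|\omega_W\|\big)\le\|\omega_W\|_r\le r^{-w(W)}\|\omega_W\|.\tag{1}$$

### The three problems

We treat three notions of *admissible* lattice $\Lambda\subset\mathfrak g_{\mathbb R}$ together:

- **(Lie)** $[\Lambda,\Lambda]\subset\Lambda$;
- **(sub)** $[\Lambda,\Lambda]\subset\Lambda\subset L$;
- **(id)** $[L,\Lambda]\subset\Lambda\subset L$.

In each case $L$ is admissible, and so is any nonzero integer multiple of an admissible lattice. Let $s(r)$ be the infimum of the covolumes of admissible lattices with $\Lambda\cap B_r=\{0\}$.

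**Proposition 2.1.** After multiplying the $e_j$ by a suitable integer, the three functions $s$ are equivalent to $\sigma_G$, $\sigma_\Gamma$ and $\sigma_\Gamma^\lhd$ respectively.

*Proof.* Systolic growth is a commensurability invariant [C1]. Residual girth is unchanged on factoring out torsion [BS, §1]. If $\Gamma_1\lhd\Gamma_2$ has finite index and both are torsion-free nilpotent, then taking the $\Gamma_2$-core of a finite-index normal subgroup of $\Gamma_1$ multiplies the index by a bounded factor [DMV, Proposition 3.4]. Subgroups of nilpotent groups are subnormal, so residual girth is also a commensurability invariant of nilpotent groups. After scaling $L$ we may therefore assume $\Gamma=\exp L$.

By Guivarc'h [Gui], for large $r$ the ball of radius $r$ lies between $\exp B_{r/C}$ and $\exp B_{Cr}$.

By [C2, Lemma 4.1], every Lie subring lattice contains the logarithm of a group lattice, and conversely, with the covolume multiplied by a bounded factor. By [DMV, Propositions 4.1 and 4.9], the same holds for finite-index ideals of $L$ and normal subgroups of $\exp L$. ∎

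The same argument expresses $\sigma_G^u$ through Lie subring lattices all of whose $\mathrm{Ad}(G)$-conjugates meet $B_r$ trivially.

Admissibility of $g\mathbb Z^d$ says that a finite list $\mathcal P$ of regular functions on $\mathrm{GL}_d$ takes integer values at $g$. The list consists of:

- in case (Lie), the coordinates of all $g^{-1}[ge_i,ge_j]$;
- in case (sub), these and the entries of $g$;
- in case (id), the coordinates of all $g^{-1}[e_i,ge_j]$ and the entries of $g$.

For a valued field $(K,v)$ of characteristic zero with valuation ring $O$, call $g\in\mathrm{GL}_d(K)$ *admissible* if $\mathcal P(g)\subset O$. This depends only on the lattice $gO^d$.

### Submodularity

A function $h$ on subspaces is *submodular* if
$$h(W\cap W')+h(W+W')\le h(W)+h(W').$$
The function $-w$ is submodular.

For a Euclidean norm, or the maximum norm over a non-archimedean field, decomposable multivectors satisfy
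$$\|\alpha\|\,\|\alpha\wedge\alpha'\wedge\alpha''\|\le\|\alpha\wedge\alpha'\|\,\|\alpha\wedge\alpha''\|.\tag{2}$$
To see this, use an isometry and a scaling to make $\alpha$ a coordinate multivector. Then (2) is Hadamard's inequality in the quotient space.

Suppose $v$ is trivial on a subfield $k\subset K$, and let $W\subset\mathfrak g_k$. Put
$$f_g(W)=-v(g^{-1}\omega_W),$$
where the valuation of a vector is the least valuation of a coordinate. By (2), $f_g$ is submodular. Also $f_g(\mathfrak g)=v(\det g)$. Admissibility and $f_g$ depend only on the lattice $gO^d\subset\mathfrak g_k\otimes_kK$, and not on the chosen $k$-basis of $\mathfrak g_k$.

### The exponent

Let $\mathcal W=(W_1\subset\dots\subset W_d)$ be a complete flag in $\mathfrak g_{\mathbb C}$. Let $C(\mathcal W)\subset\mathbb R^d$ be the convex cone generated by the vectors
$$f_g(\mathcal W)=(f_g(W_1),\dots,f_g(W_d)),\qquad g\in\mathrm{GL}_d(\mathbb C(\!(t)\!))\text{ admissible}.$$
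Define
$$\beta(\mathcal W)=\min\{y_d:\ y\in C(\mathcal W),\ y_a\ge w(W_a)\text{ for all }a\},\qquad \beta=\max_{\mathcal W}\beta(\mathcal W).\tag{3}$$
The constraints can be met, because $g=tI$ gives $(1,2,\dots,d)$. Clearly $\beta\ge D$, and $\beta$ depends only on $\mathfrak g_{\mathbb C}$ and on the case considered.

Section 3 shows that the extrema in (3) are attained, that $\beta$ is rational, and that it takes finitely many values for each $d$. Sections 4 and 5 prove, for any choice of $L$ and all $r\ge3$,
$$C^{-1}r^\beta\le s(r)\le Cr^\beta.$$
With Proposition 2.1, this gives Theorem A.

## 3. Transfer between valued fields

**Lemma 3.1.**

(a) Each $C(\mathcal W)$ is a closed rational polyhedral cone. For fixed $d$, only finitely many cones occur as $\mathfrak g$ and $\mathcal W$ vary.

(b) If $\mathcal W$ is rational, then $C(\mathcal W)$ is generated by the $f_g(\mathcal W)$ with $g\in\mathrm{GL}_d(\overline{\mathbb Q}[t^{\pm1}])$ and $\mathcal P(g)\subset\overline{\mathbb Q}[t]$.

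(c) Let $\mathcal W$ be rational, and let $\ell$ be an integer linear form that is nonnegative on $C(\mathcal W)$. Then $\ell(f_g(\mathcal W))\ge0$ for every admissible $g$ over every valued field of residue characteristic zero.

*Proof.* We use the theorem that algebraically closed, nontrivially valued fields eliminate quantifiers in the two-sorted language with a field sort and an ordered value-group sort [HHM, Theorem 2.1.1].

Work in a basis adapted to $\mathcal W$, and let $\mathbf c$ be its tuple of structure constants. The statement "there is an admissible $g$ with $f_g(\mathcal W)=y$" is a formula in $(\mathbf c,y)$ that depends only on $d$ and the case. It is equivalent to a Boolean combination of equations $P(\mathbf c)=0$ and integer linear inequalities in $y$ and the $v(P(\mathbf c))$. Here $P$ runs over finitely many integer polynomials.

Since $\mathbf c$ lies in a trivially valued subfield, each $v(P(\mathbf c))$ is $0$ or $\infty$. The formula thus reduces to a Boolean combination $\psi(y)$ of homogeneous integer linear inequalities. This $\psi$ depends only on which $P(\mathbf c)$ vanish. So there are finitely many possibilities for $\psi$, and the same $\psi$ works for every algebraically closed, nontrivially valued extension of the trivially valued field $\mathbb Q(\mathbf c)$.

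(a) Let $Y\subset\mathbb Q^d$ be the set defined by $\psi$. Applying the above to Puiseux series, and substituting $t\mapsto t^n$, shows that $Y$ generates $C(\mathcal W)$.

The set $Y$ consists of the rational points of finitely many cones, each defined by equations and strict inequalities. Let $y'$ be a rational point of one such cone and $y$ a rational point of its closure. Then $(y,y')$ satisfies $\psi$ in the lexicographically ordered group $\mathbb Q^2$. So it is realised by an admissible $g$ over the complex Hahn series field with that value group. Coarsening the valuation to its first coordinate preserves admissibility. Hence $y\in Y$.

So $Y$ is the set of rational points of a finite union of closed rational polyhedral cones. This proves (a).

(b) Use Puiseux series over $\overline{\mathbb Q}$, and again substitute $t\mapsto t^n$. Every $\overline{\mathbb Q}[\![t]\!]$-lattice has a triangular basis with Laurent polynomial entries and powers of $t$ on the diagonal. For such an admissible $g$, the values $\mathcal P(g)$ lie in $\overline{\mathbb Q}[t^{\pm1}]\cap\overline{\mathbb Q}[\![t]\!]=\overline{\mathbb Q}[t]$.

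(c) The implication $\psi(y)\Rightarrow\ell(y)\ge0$ holds in $\mathbb Q$, hence in every nontrivial divisible ordered abelian group. Embed the given field in an algebraically closed, nontrivially valued one. ∎

The numbers $w(W_a)$ are integers in $[0,d^2]$. So for each $d$, formula (3) involves only finitely many rational linear programs, each feasible and bounded below. This proves attainment, rationality and finiteness.

## 4. The lower bound

### A canonical weighted flag

A *weighted flag* is a function $\mu\ge0$ on the nonzero subspaces of $\mathfrak g_{\mathbb C}$ whose support is a chain. For a function $h$ on subspaces, put $h(\mu)=\sum_W\mu(W)h(W)$.

Call $\mu$ a *certificate* if $f_g(\mu)\le f_g(\mathfrak g)$ for all admissible $g$ over $\mathbb C(\!(t)\!)$. By linear programming duality, $\beta(\mathcal W)$ is the maximum of $w(\mu)$ over certificates supported on $\mathcal W$. So $\beta$ is the maximum of $w(\mu)$ over all certificates.

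**Lemma 4.1.** There is a certificate $\mu$ with rational weights and $w(\mu)=\beta$ that is invariant under every semilinear automorphism of the Lie algebra $\mathfrak g_{\mathbb C}$.

*Proof.* Put
$$|\mu|^2=\sum_{j=1}^d\Big(\sum_{\dim W\ge j}\mu(W)\Big)^2.$$
By Lemma 3.1(a), the weight vectors of the certificates with $w(\mu)=\beta$ form a finite union of rational polyhedra. So $|\mu|$ attains a minimum among these certificates. Any minimiser has rational weights, since it minimises a positive definite rational quadratic form on a rational polyhedron.

Suppose $\mu\ne\mu'$ are two minimisers. There is a basis $b_1,\dots,b_d$ in which both flags consist of coordinate subspaces. Weighted flags of coordinate subspaces correspond bijectively to vectors $\xi\in\mathbb R_{\ge0}^d$, with
$$h(\mu_\xi)=\int_0^\infty h(\langle b_j:\xi_j>u\rangle)\,du\quad\text{if }h(0)=0,\qquad |\mu_\xi|^2=\sum_j\xi_j^2.$$
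For submodular $h$ this integral is the Lovász extension, which is convex in $\xi$ [Lo]. Apply this to each $f_g$ and to $-w$. The midpoint of the two vectors gives a certificate with $w\ge\beta$ and strictly smaller norm, a contradiction.

So the minimiser is unique. A semilinear automorphism acts coefficientwise on $\mathfrak g_{\mathbb C}(\!(t)\!)$. It permutes the admissible lattices and the certificates, and it preserves $w$ and $|\cdot|$. Hence it fixes the minimiser. ∎

Let $U_a$ be the subspaces in the support of $\mu$, and write $\mu(U_a)=k_a/k$ with positive integers $k_a,k$.

In any basis with rational structure constants, $\mathrm{Aut}(\mathbb C)$ acts coordinatewise by semilinear automorphisms. Its fixed field is $\mathbb Q$. Therefore **each $U_a$ is rational for every $\mathbb Q$-form of the Lie algebra $\mathfrak g_{\mathbb C}$**.

### An integral function

Put $\omega_a=\omega_{U_a}$ and
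$$\Phi(g)=(\det g)^k\bigotimes_a(g^{-1}\omega_a)^{\otimes k_a}.$$
Consider a valuation ring of the function field $\mathbb Q(\mathrm{GL}_d)$ that contains $\mathbb Q[\mathcal P]$. It has residue characteristic zero, and the generic matrix $g$ is admissible for it. Lemma 3.1(c) gives
$$v(\Phi(g))=kf_g(\mathfrak g)-\sum_ak_af_g(U_a)\ge0.$$
The intersection of these valuation rings is the integral closure of $\mathbb Q[\mathcal P]$. Clearing denominators, we obtain an integer $N\ge1$ such that

> every coordinate of $N\Phi$ is integral over $\mathbb Z[\mathcal P]$.

Now let $\Lambda=g\mathbb Z^d$ be admissible, with $g$ real. The subspaces $g^{-1}U_a$ are rational. So $g^{-1}\omega_a=c_a\eta_a$, with $c_a\in\mathbb R^\times$ and $\eta_a$ integral and primitive. Thus $\Phi(g)=\theta\eta$, where
$$\theta=(\det g)^k\prod_ac_a^{k_a}$$
and $\eta=\bigotimes\eta_a^{\otimes k_a}$ is primitive. Hence $N\theta$ is a nonzero algebraic integer.

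We claim that $|N\theta|\ge1$. In cases (sub) and (id) this is clear, because $\theta$ is rational.

In case (Lie), let $\phi\in\mathrm{Aut}(\mathbb C)$. The bases $g$ and $\phi(g)$ have the same integer structure constants, so $\alpha=\phi(g)g^{-1}$ is an automorphism of $\mathfrak g_{\mathbb C}$. It preserves each $U_a$. Hence there is $\chi\in\mathbb C^\times$ with $\Phi(\alpha^ng)=\chi^n\Phi(g)$ for all $n$.

On the other hand, $\mathcal P(\alpha^ng)=\mathcal P(g)$. So each coordinate of $N\Phi(\alpha^ng)$ is a root of a monic polynomial independent of $n$. It follows that $\chi$ is a root of unity. Since $\phi(\theta)=\chi\theta$, all conjugates of $N\theta$ have the same modulus, and the claim follows.

Finally, suppose $\Lambda\cap B_r=\{0\}$. The lattice $\Lambda\cap U_a$ has Plücker vector $g\eta_a=\omega_a/c_a$. Minkowski's theorem in $U_a$ bounds $\|\omega_a\|_r/|c_a|$ below by a positive constant. By (1), $|c_a|\le Cr^{-w(U_a)}$. Therefore
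$$|\det g|^k=|\theta|\prod_a|c_a|^{-k_a}\ge C'^{-1}r^{\sum k_aw(U_a)}=C'^{-1}r^{k\beta}.$$
This proves the lower bound.

## 5. The upper bound

In this section all subspaces of $\mathfrak g$ are rational, $r\ge3$, and all constants are independent of $r$. Put $q(W)=\dim W\,(d-\dim W)$.

**Lemma 5.1.** Let $h$ be submodular and bounded below on a family of subspaces closed under sums and intersections. Let $c>0$ and $m=\inf(h+cq)$. Then the subspaces with $(h+cq)(W)<m+c$ form a chain.

*Proof.* If $W,W'$ are incomparable, then
$$q(W)+q(W')-q(W\cap W')-q(W+W')=2\dim\tfrac{W}{W\cap W'}\cdot\dim\tfrac{W'}{W\cap W'}\ge2.$$
So the values of $h+cq$ at $W$ and $W'$ sum to at least $2m+2c$. ∎

**Lemma 5.2.** Let $\Sigma$ be a finite set of primes. For $p\in\Sigma$, let $K_p\supset\mathbb Q_p$ be a field with an absolute value extending $|\cdot|_p$, and let $\gamma_p\in\mathrm{GL}_d(K_p)$. Then
$$h(W)=\log\|\omega_W\|_r+\sum_{p\in\Sigma}\log|\gamma_p^{-1}\omega_W|$$
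is submodular.

Suppose all $K_p=\mathbb Q_p$. Let $\Lambda\subset\mathbb Q^d$ be the lattice with completions $\gamma_p\mathbb Z_p^d$ for $p\in\Sigma$ and $\mathbb Z_p^d$ otherwise. Then $e^{h(W)}$ is the covolume of $\Lambda\cap W$ for $\|\cdot\|_r$.

*Proof.* Add the terms $\log|\omega_W|_p=0$ for $p\notin\Sigma$. By the product formula, the total is now unchanged when $\omega_W$ is multiplied by a nonzero rational number. So we may apply (2) at every place. For the second statement, use the Plücker vector of a basis of $\Lambda\cap W$. All finite terms then vanish. ∎

### Step 1. One finite system for all subspaces

**Lemma 5.3.** There are a number field $E$, matrices $g_1,\dots,g_e\in\mathrm{GL}_d(E[t^{\pm1}])$ with $\mathcal P(g_i)\subset E[t]$, and real numbers $x_i\ge0$ such that, with $f_i=f_{g_i}$,
$$\sum_ix_if_i(\mathfrak g)\le\beta,\qquad F(W):=\sum_ix_if_i(W)-w(W)\ge0\quad\text{for all }W.$$

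*Proof.* For a finite nonnegative combination $x$ of matrices as in Lemma 3.1(b), write $F_x=\sum x_if_i-w$. By (3), each rational complete flag has such an $x$ with $\sum x_if_i(\mathfrak g)\le\beta$ and $F_x\ge0$ on that flag.

The functions $f_i$ and $-w$ take finitely many values and are Zariski lower semicontinuous. So the set of flags on which $F_x\ge0$ is Zariski open. The flag variety is Noetherian, so finitely many combinations $x^{(1)},\dots,x^{(n)}$ serve all rational flags. Let $X$ be their convex hull.

Fix $c>0$, and choose $x\in X$ to maximise
$$m(x)=\min_W(F_x+cq)(W).$$
This is a minimum of finitely many affine functions of $x$.

Suppose $m(x)<0$. By Lemma 5.1 the minimising subspaces form a chain, so some $F_{x^{(j)}}$ is nonnegative on all of them. Moving $x$ slightly towards $x^{(j)}$ increases $m(x)$, a contradiction. Hence $F_x\ge-cq$. Let $c\to0$ and use the compactness of $X$. ∎

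Choose a maximal chain $0=T_0\subsetneq T_1\subsetneq\dots\subsetneq T_k$ of subspaces on which $F$ vanishes. Let $\mathcal S$ be the family of subspaces comparable with every $T_a$. It is closed under sums and intersections. Since $F$ takes finitely many values, maximality gives $\kappa>0$ with
$$F(W)\ge\kappa\qquad\text{for }W\in\mathcal S\setminus\{T_0,\dots,T_k\}.\tag{4}$$

We will substitute a $p$-adic number for $t$ in each $g_i$, at several primes $p$. Step 2 chooses the absolute values of these numbers. Step 3 chooses the numbers themselves.

### Step 2. Choosing the absolute values

Fix $J\ge1$ such that, on the exterior algebra,
$$g_i(t)^{-1}=\sum_{|j|\le J}G_{ij}t^j.$$
Call a prime $p$ *good* if $p>2J(d+1)+1$ and there is an embedding $E\to\mathbb Q_p$ sending all coefficients of all $g_i^{\pm1}$ into $\mathbb Z_p$. Fix one such embedding for each good prime. There are infinitely many good primes, because infinitely many primes split in $E$.

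Let $n$ be an integer to be chosen below. Fix distinct good primes $p_{il}$ for $1\le i\le e$ and $0\le l\le n$. For $\tau\ge0$ put
$$\lambda_{il}(\tau,W)=\max_j\big(\log|G_{ij}\omega_W|_{p_{il}}-j\tau\big).$$
This is $\log|g_i(t)^{-1}\omega_W|$ for the Gauss absolute value on $\mathbb Q_{p_{il}}(t)$ with $|t|=e^{-\tau}$. It is $J$-Lipschitz in $\tau$. It vanishes at $\tau=0$, where $g_i$ is an isometry.

For $z=(z_0,\dots,z_n)$ in the standard simplex $\Delta^n$, put
$$\tau_{il}=x_iz_l\log r,\qquad h_z(W)=\log\|\omega_W\|_r+\sum_{i,l}\lambda_{il}(\tau_{il},W).$$
By Lemma 5.2, $h_z$ is submodular. We need four estimates.

First, (1) and the Lipschitz bound give, with $A=D+J\sum x_i$,
$$h_z(W)\ge\log\|\omega_W\|-A\log r.\tag{5}$$

Second, the least $j$ with $G_{ij}\omega_W\ne0$ is $j_i=-f_i(W)$. Put
$$\varepsilon_{il}(W)=-\log|G_{ij_i}\omega_W|_{p_{il}}\ge0,\qquad \varepsilon_l=\sum_i\varepsilon_{il}.$$
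Then
$$f_i(W)\tau-\varepsilon_{il}(W)\le\lambda_{il}(\tau,W)\le f_i(W)\tau.$$
Using (1) and $\lambda_{il}(0,W)=0$, we get
$$F(W)\log r-\sum_{l:\,z_l>0}\varepsilon_l(W)\ \le\ h_z(W)\ \le\ F(W)\log r+\log\|\omega_W\|.\tag{6}$$

Third, there is a constant $A'$, independent of $n$ and of the primes, such that
$$\sum_{l=0}^n\varepsilon_l(W)\le A'(\log\|\omega_W\|+1).\tag{7}$$
Indeed, fix $i$ and take a nonzero coordinate of $G_{ij_i}\omega_W$. Multiply it by a fixed common denominator of the $G_{ij}$ to get an algebraic integer $\gamma\in E$. The primes are distinct, so
$$\sum_l\varepsilon_{il}(W)\le-\sum_l\log|\gamma|_{p_{il}}\le\log|N_{E/\mathbb Q}\gamma|\le[E:\mathbb Q]\big(\log\|\omega_W\|+O(1)\big).$$

Fourth, applying (6) and (7) to the fixed subspaces $T_a$ gives a constant $C_0$ with
$$|h_z(T_a)|\le C_0\qquad\text{for all }z\text{ and }a.\tag{8}$$

Now fix a prime $Q>A'(A+1)/\kappa$, and take $n=(Q-1)(2d+1)$. The topological Tverberg theorem [BSS] then states:

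> Every continuous map $\Delta^n\to\mathbb R^{2d}$ takes a common value at some $Q$ points with pairwise disjoint supports.

**Lemma 5.4.** For every $r\ge3$ there is $z\in\Delta^n$ with $h_z\ge-C_0-1-d^2$ on $\mathcal S$.

*Proof.* Put
$$m(z)=\min_{W\in\mathcal S}(h_z+q)(W),\qquad \rho_W(z)=\max\big(0,\ m(z)+1-(h_z+q)(W)\big)\quad(W\in\mathcal S).$$
Taking $W=0$ shows $m(z)\le0$. By (5), only finitely many $W$ satisfy $(h_z+q)(W)<1$ for some $z$. So the minimum exists, and $m$ and the $\rho_W$ are continuous. By Lemma 5.1, for each $z$ the subspaces with $\rho_W(z)>0$ form a nonempty chain.

Choose distinct complex numbers $\zeta_W$ of modulus one. Define $\Psi:\Delta^n\to\mathbb C^d$ by
$$\Psi_j(z)=\sum_{W\in\mathcal S,\ \dim W=j}\rho_W(z)\zeta_W\qquad(1\le j\le d).$$
Each sum has at most one nonzero term. So $\Psi(z)$ determines the nonzero subspaces $W$ with $\rho_W(z)>0$.

Suppose that $m(z)<-C_0-1$ for all $z$. Then $\rho_W(z)>0$ implies $h_z(W)<-C_0$. By (8), such a $W$ is none of the $T_a$. In particular $W\neq0$, and $F(W)\ge\kappa$ by (4).

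Apply Tverberg's theorem to $\Psi$. We obtain points $z^1,\dots,z^Q$ with disjoint supports and a single subspace $W$ with $F(W)\ge\kappa$ and $h_{z^j}(W)<0$ for all $j$.

By (5), $\log\|\omega_W\|\le A\log r$. By (6), the sum of the $\varepsilon_l(W)$ over each of the $Q$ supports is at least $\kappa\log r$. Adding these and using (7) gives
$$Q\kappa\log r\le A'(A\log r+1)\le A'(A+1)\log r.$$
This contradicts the choice of $Q$. So $m(z)\ge-C_0-1$ for some $z$, and the lemma follows from $q\le d^2$. ∎

### Step 3. Choosing the $p$-adic numbers

Fix $z$ as in Lemma 5.4. Let $\Sigma=\{p_{il}\}$, a set that does not depend on $r$. For $p=p_{il}$ put
$$n_p=\lfloor\tau_{il}/\log p\rfloor,\qquad \gamma_p(u)=g_i(p^{n_p}u).$$

A disc $\mathbb D=a+p^j\mathbb Z_p\subset\mathbb Z_p$ defines an absolute value $|\cdot|_{\mathbb D}$ on $\mathbb Q_p(u)$. For a polynomial $P$, it is the largest absolute value of a coefficient of $P(a+p^ju)$.

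Let $P\ne0$ be a vector of polynomials of degree at most $2J$, and let $\mathbb D'$ be one of the $p$ maximal proper subdiscs of $\mathbb D$. Then
$$p^{-2J}|P|_{\mathbb D}\le|P|_{\mathbb D'}\le|P|_{\mathbb D}.\tag{9}$$
Moreover, equality holds on the right for all but at most $2J$ choices of $\mathbb D'$.

To check this, normalise so that $\mathbb D=\mathbb Z_p$ and $|P|_{\mathbb D}=1$. Integral translations preserve the norm, and $u\mapsto pu$ divides it by at most $p^{2J}$. The reduction of $P$ modulo $p$ has at most $2J$ zeros, and equality holds at every other residue.

We use only discs that equal $\mathbb Z_p$ or lie in $\mathbb Z_p^\times$, so that $|u|_{\mathbb D}=1$. For a family $(\mathbb D_p)_{p\in\Sigma}$ of such discs put
$$h(W)=\log\|\omega_W\|_r+\sum_{p\in\Sigma}\log\big|u^J\gamma_p(u)^{-1}\omega_W\big|_{\mathbb D_p}.$$
This is submodular by Lemma 5.2, and (9) applies to each term.

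Start with all $\mathbb D_p=\mathbb Z_p$. Then $|h-h_z|\le J\sum_{p\in\Sigma}\log p$, which is a constant.

Put $c=2J\log\max\Sigma$ and $m=\inf_{\mathcal S}(h+cq)$. We claim that any one disc $\mathbb D_p$ can be replaced by a maximal proper subdisc not containing $0$, without decreasing $m$.

By Lemma 5.1, at most $d+1$ subspaces in $\mathcal S$ have $h+cq<m+c$. Since $p>2J(d+1)+1$, some subdisc not containing $0$ leaves $h$ unchanged on all of them. On every other subspace $h$ falls by at most $c$, by (9). This proves the claim.

Shrink the discs in turn, indefinitely. They converge to units $u_p$. The functions $h$ decrease pointwise to
$$h_\infty(W)=\log\|\omega_W\|_r+\sum_{p\in\Sigma}\log|\gamma_p(u_p)^{-1}\omega_W|_p.$$
By Lemma 5.4, the claim and (8), there is a constant $C_1$ with
$$h_\infty\ge-C_1\text{ on }\mathcal S,\qquad h_\infty(T_a)\le C_1\text{ for all }a.\tag{10}$$

### Step 4. The lattice

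Let $\Lambda\subset\mathbb Q^d$ have completions $\gamma_p(u_p)\mathbb Z_p^d$ for $p\in\Sigma$ and $\mathbb Z_p^d$ otherwise.

*Admissibility.* This can be checked prime by prime. It holds because $\mathcal P(g_i)\subset\mathbb Z_p[t]$ and $p^{n_p}u_p\in\mathbb Z_p$.

*Covolume.* The determinant of $g_i$ is $t^{f_i(\mathfrak g)}$ times a $p$-adic unit. So
$$\log\operatorname{covol}\Lambda=\sum_{i,l}f_i(\mathfrak g)\,n_{p_{il}}\log p_{il}\le\beta\log r+O(1).$$

*Systole.* Let $0\ne v\in\Lambda$, and let $a$ be the largest index with $v\notin T_a$. Then $T_a+\mathbb Qv\in\mathcal S$. By Lemma 5.2 and (10),
$$\log\|v\|_r\ge h_\infty(\mathbb Qv)\ge h_\infty(T_a+\mathbb Qv)-h_\infty(T_a)\ge-2C_1.$$

So $\lceil e^{2C_1}\rceil\Lambda$ is admissible, meets $B_r$ trivially, and has covolume $O(r^\beta)$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Let $\mathfrak f_N$ have basis $y,c_1,\dots,c_N$, with $[y,c_j]=c_{j+1}$ for $j<N$. All unlisted brackets of basis vectors are zero. By Theorem A, it suffices to estimate $\sigma_\Gamma$ using the integer span $L$ of the given basis.

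We use the elementary bound
$$|i|\,|i\sqrt2+j|\ge\tfrac14\qquad(i,j\in\mathbb Z,\ i\ne0).\tag{11}$$

For the lower bounds, let $\Lambda$ be a Lie subring lattice with $\Lambda\cap B_r=\{0\}$. Order the basis so that every initial segment spans a $\Lambda$-rational subspace. Then $\Lambda$ has a triangular basis
$$\hat b=r^{a(b)}b+(\text{earlier basis vectors}),$$
and its covolume is $r^V$ with $V=\sum_ba(b)$.

Write $\gtrsim$ for $\ge$ up to an error $O(1/\log r)$. Suppose some of the $\hat b$ span the same subspace as the corresponding $b$. Minkowski's theorem then shows that the sum of their $a(b)$ is $\gtrsim$ the sum of their weights.

### Part 1

Add to $\mathfrak f_5$ four basis vectors $x,m,n,b$ with
$$[x,m]=b,\qquad[x,n]=c_5.$$
This is a Lie algebra, because $x$ and $y$ act by commuting operators on the abelian span of the other basis vectors. The vectors $x,y,m,n$ have weight 1, $b$ has weight 2, and $c_j$ has weight $j$.

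*Upper bound for $\sigma_G^u$.* The vectors
$$ry,\quad r^jc_j\ (1\le j\le5),\quad r^{5/2}x,\quad r^{5/2}n,\quad r^{-1/2}m+\sqrt2\,r^{5/2}n,\quad r^2b+\sqrt2\,r^5c_5$$
span a Lie subring of covolume $r^{45/2}$.

If a vector of this subring lies in $\mathfrak g^i\setminus\mathfrak g^{i+1}$, then its image in $\mathfrak g^i/\mathfrak g^{i+1}$ has norm at least $r^i/2$. The only case to check is that of $(m,n)$-coordinates $(jr^{-1/2},\,(j\sqrt2+j')r^{5/2})$ with $j\ne0$. By (11), their product has modulus at least $r^2/4$.

These images are invariant under conjugation. Hence $\sigma^u_G\preceq r^{45/2}$.

*Lower bound for $\sigma_\Gamma$.* Let $\Lambda\subset L$, and use the order $c_5,b,c_4,c_3,c_2,c_1,n,m,x,y$. Put $S=a(b)+\sum_ja(c_j)$. Minkowski's theorem gives
$$S\gtrsim17,\qquad a(c_5)+a(b)\gtrsim7.$$
For $j\le4$ we have $(\operatorname{ad}\hat y)^{5-j}\hat c_j=r^{(5-j)a(y)+a(c_j)}c_5$. So $a(c_j)+(5-j)a(y)\gtrsim5$. Summing gives $S+10a(y)\gtrsim27$. Combined with $S\gtrsim17$, this yields $S+a(y)\gtrsim18$.

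Next, $[\hat x,\hat n]=r^{a(x)+a(n)}c_5$ gives $a(x)+a(n)\gtrsim5$. Finally $a(m)\ge0$, because $\Lambda\subset L$. Thus $V\gtrsim23$. ∎

### Part 2

Add to $\mathfrak f_4$ three basis vectors $x,m,z$ with
$$[x,m]=z,\qquad[x,z]=c_4.$$
This is a Lie algebra for the same reason as before. The vectors $x,y,m$ have weight 1, $z$ has weight 2, and $c_j$ has weight $j$.

*Upper bound for $\sigma_\Gamma$.* Let $r=s^3$ with $s$ a positive integer, and let $k=\lfloor\sqrt2s^7\rfloor$. The vectors
$$ry,\quad r^jc_j\ (1\le j\le4),\quad s^5x,\quad s^2m+kz,\quad s^7z+s^5kc_4$$
span a subring of $L$ of index $r^{47/3}$.

Let $v\ne0$ lie in this subring, with coefficients $i,j$ on the last two generators. Its $(m,z)$-coordinates are $(is^2,\ ik+js^7)$.

- If $i=0$, then clearly $\|v\|_r\ge1$.
- If $|i|\ge s/8$, then $|is^2|\ge r/8$.
- If $0<|i|<s/8$, then (11) gives $|ik+js^7|\ge s^7/(4|i|)-|i|\ge r^2$.

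So $\|v\|_r\ge1/8$ in all cases, and $\sigma_\Gamma\preceq r^{47/3}$.

*Lower bound for $\sigma_G^u$.* Let $\Lambda$ be any Lie subring lattice all of whose conjugates meet $B_r$ trivially. The $\mathfrak g^i$ and the following subspaces are $\Lambda$-rational:

- the centraliser $M=\langle c_1,\dots,c_4,z,m\rangle$ of $\mathfrak g^2$;
- the centraliser $M+\langle x\rangle$ of $\mathfrak g^3$, and its centre $\langle c_1,\dots,c_4\rangle$;
- the subspace $\langle c_2,c_3,c_4,z,m\rangle$ of vectors in $M$ killed by $(\operatorname{ad}\mathfrak g)^3$.

Taking sums and intersections, we see that both of the following orders are allowed:
$$\text{(I)}\ \ c_4,c_3,c_2,c_1,z,m,x,y;\qquad\text{(II)}\ \ c_4,c_3,c_2,z,m,c_1,x,y.$$
They give the same $a(y)$. In both, $[\hat x,\hat z]=r^{a(x)+a(z)}c_4$, so $a(x)+a(z)\gtrsim4$. In either order, conjugating by an element of $\exp(\mathbb Rx)$ makes the $z$-coordinate of $\hat m$ vanish without changing any $a(b)$.

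In order (I), Minkowski's theorem in $\langle c_1,\dots,c_4,m\rangle$ then gives $a(m)+\sum_ja(c_j)\gtrsim11$. Hence
$$V\gtrsim15+a(y).$$

In order (II), it gives $a(m)+a(c_2)+a(c_3)+a(c_4)\gtrsim10$. Also $(\operatorname{ad}\hat y)^3\hat c_1=r^{3a(y)+a(c_1)}c_4$, so $a(c_1)+3a(y)\gtrsim4$. Hence
$$V\gtrsim18-2a(y).$$

Together these give $V\gtrsim16$. ∎

### Part 3

A terraced filtration of a group of class $c$ is a chain $H_1\le\dots\le H_{c-1}$ in which $H_i$ is maximal among normal subgroups with $H_i\cap\gamma_{i+1}=1$. The bound of [BS, Theorem 2] has exponent $cd-\sum_i\dim H_i$.

Let $\mathfrak h$ be the Heisenberg algebra over $\mathbb Q(\sqrt2)$, viewed as a 6-dimensional rational Lie algebra. Let $\mathfrak g$ be the central product of $\mathfrak h$ and $\mathfrak f_3$ that identifies $c_3$ with a nonzero central element of $\mathfrak h$. Then $d=9$, $c=3$ and $\mathfrak g^3=\langle c_3\rangle$. The centre $Z$ is 2-dimensional and lies in $\mathfrak g^2$. Let $\Gamma$ be a torsion-free finitely generated nilpotent group with Lie algebra $\mathfrak g$.

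Every noncentral $v\in\mathfrak g$ generates an ideal containing $c_3$. Indeed, either $[v,\mathfrak h]=Z$, or $[v,\mathfrak f_3]$ generates a nonzero ideal of $\mathfrak f_3$. So a rational ideal avoiding $c_3$ is central, of dimension at most 1. Hence $\dim H_1=0$ and $\dim H_2\le1$, and every terraced exponent is at least 26.

Over $\mathbb C$, however, $\mathfrak h$ splits as a sum of two Heisenberg algebras. Either factor $\mathfrak h_1$ is a 3-dimensional ideal of $\mathfrak g_{\mathbb C}$ avoiding $c_3$. The lattice $t^2\mathfrak h_1[\![t]\!]+t^3\mathfrak g_{\mathbb C}[\![t]\!]$ is admissible in case (id). For every $W$ it satisfies
$$f(W)=3\dim W-\dim(W\cap\mathfrak h_1)\ge2\dim W+\dim(W\cap\mathfrak g^3)\ge w(W),$$
and $f(\mathfrak g)=24$. By (3), $\beta_{\rm id}\le24$. ∎
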